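# Unfolding Rough Time: Interval-Based Tableaux for Signal Temporal Logic over Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a stochastic differential equation satisfies a formula of Signal Temporal Logic (STL) is usually estimated on sampled paths. Ikeda, Yamagata, and Kihara showed that these estimates can converge to the wrong value when temporal operators are nested. We solve the nested case for smooth elliptic diffusions in any dimension. Their paths cross predicate boundaries infinitely often, so they have no finite partition into intervals of stable truth. We show that, almost surely, the crossings within any horizon form finitely many *clusters*, across which temporal operators can still be unfolded. For every bounded formula, this gives a convergent sampling scheme and an algorithm that computes the probability to any precision. For recurrent diffusions and non-singular timing intervals, a finite tableau removes the time bound: the probability is computable, and it is decidable whether it is 0 or 1. With a singular interval, the probability of an unbounded formula cannot be approximated, even for planar Brownian motion.

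## 1 Introduction

The usual way to check a random signal against a temporal formula is to *sample* it. One simulates the signal on a grid of step $1/n$, evaluates the formula on the grid, and averages over many simulations. For example, take a Brownian motion started at $0$, and let $p$ be the predicate $x>1$. As $n$ grows, the probability that some sample in $[0,1]$ satisfies $p$ tends to the probability of $\Diamond_{[0,1]}p$ ("eventually $p$"). The same procedure is applied to general formulas of STL [16] and general stochastic differential equations.

However, sampling can converge to the wrong answer once temporal operators are nested. This was discovered by Ikeda, Yamagata, and Kihara [14]. A short example in the spirit of theirs is
$$\varphi_0=\Diamond_{[0,1]}\bigl(\Diamond_{[0,1]}\,p\wedge\neg\Diamond_{[0,1)}\,p\bigr).$$
No continuous path satisfies $\varphi_0$, because $p$ holds on an open set of times and thus has no first instant. On a grid, $\varphi_0$ holds whenever the first sample satisfying $p$ falls in $(1,2]$. The estimates therefore exceed $0.16$ on all fine grids. The same authors proved that sampling converges for one-dimensional diffusions if temporal operators are not nested. This leaves a basic question open: does any discretization converge for nested formulas, and can their probability be computed at all?

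Two existing methods come close. The first is *robust semantics* [10], which certifies a verdict when a path satisfies or violates a formula with a positive margin. But the margin of $\varphi_0$ is exactly zero with positive probability.

The second follows the changes of the signal instead of a grid. Yu, Lee, and Bae [22] partition time into finitely many intervals on which all subformulas have stable truth. They unfold temporal obligations one interval at a time, track open and closed endpoints symbolically, and merge overlapping obligations to obtain a finite tableau. This treats $\varphi_0$ exactly, but it requires finite variability. A Brownian path loses that property the first time it reaches a threshold.

This paper extends the second method to diffusions. We stack the unit intervals of a path on top of one another. Almost surely, boundary crossings from different rows or different predicates never align, so they fall into finitely many *clusters*. A cluster is a Cantor set, but all clusters have the same shape, and each has only seven kinds of interior points. Truth is stable on each kind, which restores a finite stable partition (Section 3).

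The order of the clusters can be read from sufficiently fine samples. Evaluating the formula on this symbolic description, instead of on the samples themselves, gives a convergent scheme (Section 4).

For unbounded time, we unfold obligations backward across clusters and merge them into boundedly many intervals. The resulting tableau decides which finite behaviors are possible (Section 5). Recurrence then reduces every formula to finite behaviors (Section 6).

Our results are as follows.

1. *Bounded formulas* (Theorem 4.3). For arbitrary nesting and arbitrary timing intervals, the corrected sampling scheme converges and the probability is computable.
2. *Unbounded formulas* (Theorem 6.3). For recurrent diffusions, polynomial predicates, and non-singular intervals, the probability is computable. Positive and almost-sure satisfaction are decidable.
3. *The role of punctuality* (Theorem 6.4). If the interval $[1,1]$ is allowed in unbounded formulas, no algorithm distinguishes probability $0$ from probability $1$.

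To our knowledge, these are the first convergence and computability results for arbitrarily nested STL over diffusions. The arguments from stochastic calculus are in Appendix A.

## 2 Preliminaries: STL and Diffusions

**Signal Temporal Logic.** Fix predicates $f_1,\dots,f_m:\mathbb R^d\to\mathbb R$. The *sign signal* of a continuous path $x$ is
$$\sigma(t)=(\operatorname{sgn}f_i(x(t)))_{i\le m}\in\{-,0,+\}^m .$$
For an integer $T\ge1$, the *truncation* $\sigma^T$ equals $\sigma$ on $[0,T)$ and equals a fresh letter $?$ on $[T,\infty)$. Formulas are given by
$$\varphi::=A\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathbf U_I\,\varphi ,$$
where $A$ is a set of letters and $I\subseteq[0,\infty)$ is a nonempty interval with endpoints in $\mathbb N\cup\{\infty\}$. We write $\top$ for the set of all letters. An atom $A$ holds at $t$ iff $\sigma(t)\in A$, and
$$\sigma,t\models\alpha\,\mathbf U_I\,\beta\quad\text{iff}\quad\exists u>t:\ u-t\in I,\ \beta\text{ holds at }u,\text{ and }\alpha\text{ holds on }(t,u).$$
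Such a $u$ is a *witness*. We write $\sigma\models\varphi$ for $\sigma,0\models\varphi$. As usual, $\Diamond_I\varphi=\top\,\mathbf U_I\,\varphi$ and $\Box_I\varphi=\neg\Diamond_I\neg\varphi$, and the subscript $[0,\infty)$ is omitted. The non-strict versions of until are definable, and rational endpoints are handled by rescaling time.

A formula is *non-singular* if none of its intervals is a single point. It is *bounded* if all its intervals are bounded. For bounded $\varphi$ and $T$ greater than the sum of its right endpoints, $\sigma\models\varphi$ iff $\sigma^T\models\varphi$. We write $C$ for the largest finite endpoint in the formula under discussion.

**Warps.** A *warp* is an increasing bijection $h:\mathbb R\to\mathbb R$ with $h(t+1)=h(t)+1$ and $h(\mathbb Z)=\mathbb Z$. Warps preserve every condition $u-t\in I$. Hence $\sigma\circ h,t\models\varphi$ iff $\sigma,h(t)\models\varphi$.

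**Diffusions.** Let $X$ solve $dX_t=\mu(X_t)\,dt+\Gamma(X_t)\,dW_t$ in $\mathbb R^d$ with $X_0=x_0$. Throughout, we assume:

- **(A1)** $\mu$ and $\Gamma$ are smooth and globally Lipschitz, and $\Gamma\Gamma^{\mathsf T}$ is everywhere invertible.
- **(A2)** The $f_i$ are smooth, and none vanishes at $x_0$. At every point, any one or two predicates that vanish there have linearly independent gradients.

Thresholds on coordinates, boxes, and disjoint balls are typical examples. We write $\Pr(\varphi)$ for the probability that the sign signal of $X$ satisfies $\varphi$. Our proofs also show that this event is measurable in the completed space.

We use two standard consequences of (A1), valid for every starting point.

- **Density** [18, Section 2.3]. For $t>0$, the law of $X_t$ is absolutely continuous.
- **Support** [21]. For every $\delta>0$ and every continuous $\gamma:[0,T]\to\mathbb R^d$ with $\gamma(0)=X_0$, the event $\sup_{t\le T}|X_t-\gamma(t)|<\delta$ has positive probability.

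An instance is *effective* if $x_0$ is rational, the functions $\mu,\Gamma,f_i$ are computable, and a Lipschitz constant for $\mu$ and $\Gamma$ is given. A probability is *computable* if an algorithm approximates it to any requested precision from these data and the formula.

## 3 Clusters and Expansion Rules

### 3.1 Generic Signals

Timing intervals compare instants that are an integer apart. We first show that a diffusion never produces two boundary crossings at such instants.

**Definition 3.1.** Let $\sigma$ be a signal over $\{-,0,+\}^m$ in which each set $\{\sigma_i=+\}$ and $\{\sigma_i=-\}$ is open. A *zero* is a pair $(i,t)$ with $\sigma_i(t)=0$. The signal is *generic* if:

- **(G1)** No zero occurs at an integer time, and no two distinct zeros occur at times congruent modulo $1$.
- **(G2)** Every open interval that contains a zero of $\sigma_i$ contains infinitely many, and also contains both signs of $\sigma_i$.

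A path is generic if its sign signal is.

**Proposition 3.2.** *Almost surely, $X$ is generic.*

The main ingredient is that a diffusion does not hit a smooth set of codimension two. The proof is in Appendix A.

### 3.2 Block Words

Fix a generic signal $\sigma$ and a horizon $T$. A *track* is a pair $c=(i,k)$ with $0\le k<T$. It carries the signal $\sigma_c(t)=\sigma_i(k+t)$ for $t\in[0,1]$, and $k$ is its *row*.

By (G1), the zero sets of the tracks are disjoint compact subsets of $(0,1)$. A *cluster* is a maximal set of zeros of one track that no zero of another track separates. Its *hull* is the smallest interval containing it. Disjoint compact sets are at positive distance, so there are finitely many clusters.

**Definition 3.3.** The *block word* of $\sigma$ at horizon $T$ is
$$v_0\,c_1\,v_1\cdots c_\ell\,v_\ell .$$
Here $c_j$ is the track of the $j$-th cluster from the left. The vectors $v_{j-1}$ and $v_j$ list the signs of all tracks just before and just after its hull.

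In a block word, $c_j\ne c_{j+1}$, the vectors $v_{j-1}$ and $v_j$ agree outside $c_j$, and each row ends with the signs that begin the next. Every sequence with these properties is the block word of some generic signal.

A block word omits the internal structure of the clusters. This loses nothing, because that structure is always the same. Consider a closed interval labeled by signs. Its *excursions* are the components of the complement of its zeros, and each is assumed to have constant sign. We call the interval a *Cantor block* if:

- its zeros form a perfect, nowhere dense set containing both endpoints; and
- between any two excursions there are excursions of both signs.

**Lemma 3.4.** *The hull of a cluster, labeled by its track, is a Cantor block. Any two Cantor blocks are related by a sign-preserving increasing bijection.*

*Proof.* By (G2), a cluster has no isolated point and no interior. In particular, two excursions never share an endpoint. So the open interval between two excursions is nonempty and contains a zero. By (G2), it contains both signs.

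The excursions of a Cantor block form a countable dense order without endpoints, in which both signs are dense. Cantor's back-and-forth argument gives a sign-preserving isomorphism between any two such orders. Map corresponding excursions affinely. Their unions are dense, so this map extends to an increasing bijection of the blocks. ∎

### 3.3 Expansion over Cells

Cut $[0,1)$ into *pieces*: the point $0$, the endpoints of the hulls, the open hulls, and the remaining open gaps. Repeat these pieces in every interval $[k,k+1)$.

A point of an open hull has one of seven *kinds*. It is the left endpoint, an interior point, or the right endpoint of an excursion of sign $+$ or $-$, or it is a zero that bounds no excursion. Every other piece has a single kind. A *cell* is the set of points of one kind in one piece of one row.

Cells take the place of the stable intervals of [22]. For example, let $z$ be the first time at which a path started at $0$ reaches $1$, and suppose $z>1$. Both $\Diamond_{[0,1]}p$ and $\Diamond_{[0,1)}p$ fail on the cell $\{z-1\}$, and both hold on the cells just after it. The distinction between them that a grid creates does not arise.

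**Theorem 3.5.** *Let $\sigma$ be generic and let $\chi$ be any formula. On $\sigma^T$, the truth value of $\chi$ is constant on every cell. These values depend only on the block word and can be computed from it.*

*Proof.* *Stability.* Take two points of one cell. There is a sign-preserving increasing bijection of their piece that maps one to the other. For a gap this is clear. For an open hull, cut out the point, or the closed excursion containing it, and apply Lemma 3.4 to the two Cantor blocks on either side. All other tracks are constant on the piece. Extend the bijection by the identity to $[0,1)$, and then periodically. The result is a warp that preserves $\sigma^T$, so the two points satisfy the same formulas.

*Expansion.* We compute the values by induction on $\chi$. Atoms are read from the block word, and Boolean operators act cell by cell.

To evaluate $\alpha\,\mathbf U_I\,\beta$ on a cell, take a point $t$ in it and refine the pieces, in every row, so that $\{t\}$ is a piece. A gap splits into two gaps and a point. An open hull splits into two open hulls. They are separated either by $t$ alone, or by the closed excursion containing $t$, which we cut into points and gaps. The new cells inherit the values of $\alpha$ and $\beta$.

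Now $t+I$ is a union of pieces. Moreover, every nonempty initial segment of an open piece contains all the kinds of that piece. Hence a witness exists iff there is a piece $P\subseteq t+I$ after $t$ such that $\alpha$ holds on all cells of the pieces between $t$ and $P$, and one of the following holds:

- $P$ is a point satisfying $\beta$; or
- $P$ is open, all its cells satisfy $\alpha$, and one of them satisfies $\beta$.

Every formula is constant on $[T,\infty)$. It therefore suffices to consider $t\le T$ and pieces in rows up to $T+C+1$. All the data used come from the block word. ∎

We may thus say that a block word *satisfies* $\chi$. For fixed $\chi$ and $T$, the test takes time polynomial in the length of the word.

## 4 Bounded STL Model Checking

### 4.1 Certificates

The block word of a generic path is visible at finite precision. To *contract* a sequence of tracks and sign vectors, repeatedly replace $c\,v\,c\,v'$ by $c\,v'$.

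**Definition 4.1.** A *certificate* for a continuous path on $[0,T]$ is a sequence of rationals $0=t_0<\dots<t_l=1$ such that:

- no track vanishes at any $t_j$; and
- on each $[t_{j-1},t_j]$, at most one track vanishes, and that track takes both signs there.

Its *word* starts with the sign vector at $0$. For each interval on which a track vanishes, it lists that track and the sign vector at $t_j$. The resulting sequence is then contracted.

**Lemma 4.2.** *Every generic path has a certificate, and the word of any of its certificates is its block word. The set $O_w$ of paths having a certificate with word $w$ is open in the supremum norm. For effective instances, it is effectively open, uniformly in $w$.*

*Proof.* Place one rational between any two consecutive hulls. By (G2), this gives a certificate. For any certificate of a generic path, the zeros occur in the listed order of tracks. Contraction joins exactly those intervals whose zeros lie in one cluster.

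A certificate with a given word amounts to finitely many strict inequalities. They concern values of $f_i$ at rational times and minima of $|f_i|$ over compact time intervals. These conditions are open, and they are semidecidable when the $f_i$ are computable. ∎

### 4.2 The Corrected Sampling Scheme

Let $y_0,\dots,y_{nT}$ be approximate samples of a path at the times $j/n$. The scheme has three steps.

1. For $0\le j\le n$, form the vector $s_j(i,k)=\operatorname{sgn}f_i(y_{kn+j})$, counting $0$ as $+$.
2. Starting from $s_0$, record each change of a track together with the updated vector. Record simultaneous changes in a fixed order. Contract the result to obtain a block word $w_n$.
3. Report whether $w_n$ satisfies the formula, using Theorem 3.5.

In effect, every maximal run of sign changes on one track is replaced by a Cantor block.

**Theorem 4.3.** *Assume (A1) and (A2). Let $\varphi$ be a bounded formula, and let $T$ exceed the sum of its right endpoints.*

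1. *Almost surely, for any samples with $\max_j|y_j-X_{j/n}|\to0$, the scheme reports the true value of $\varphi$ for all large $n$.*
2. *Suppose that the linear interpolations of random samples converge in law to $X$ in $C([0,T],\mathbb R^d)$, as for the Euler–Maruyama method. Then the probability of a positive report tends to $\Pr(\varphi)$.*
3. *For effective instances, $\Pr(\varphi)$ is computable. So is $\Pr(\sigma^T\models\chi)$, for every formula $\chi$ and every horizon $T$.*

*Proof.* (1) By Proposition 3.2, the path is generic. Take the certificate with one point between any two consecutive hulls.

Near each $t_j$, all tracks are bounded away from zero. On a neighborhood of $[t_{j-1},t_j]$, so are all tracks other than the vanishing one. The vanishing track is bounded away from zero on two open subintervals, where it has opposite signs. For large $n$, the sampled signs are correct in all these places.

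So the sampled vectors at the grid points nearest to $t_{j-1}$ and $t_j$ are correct. Between them only the vanishing track changes, and it changes at least once. After contraction, $w_n$ is the word of the certificate. Lemma 4.2 and Theorem 3.5 give the claim.

(2) By Skorokhod's representation theorem, we may assume almost sure uniform convergence. Apply (1) and bounded convergence.

(3) The Euler–Maruyama interpolation is a computable function of finitely many Gaussian variables. Its mean-square uniform error has an explicit bound that tends to $0$ [15]. Hence the law of $X$ is a computable probability measure on $C([0,T],\mathbb R^d)$. For such a measure, the probability of an effectively open set can be approximated from below, uniformly in the set [13].

Let $O^+$ be the union of the sets $O_w$ over the words that satisfy $\chi$, and let $O^-$ be the union over the other words. Both are effectively open, by Lemma 4.2 and Theorem 3.5. A generic path lies in exactly one of them, and it lies in $O^+$ iff $\sigma^T\models\chi$. Their probabilities thus sum to $1$. Approximate both from below until the sum is within the requested error of $1$. ∎

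Parts (1) and (2) use only almost-sure genericity. They therefore also hold for any process whose law on $[0,T]$ is absolutely continuous with respect to that of $X$.

## 5 Constructing Tableaux for Unbounded Time

Without a time bound, we must decide whether a behavior occurs at *any* horizon, however rarely. This section does so for non-singular formulas. From now on, we also assume:

- **(A3)** The $f_i$ are polynomials with rational coefficients, and $x_0$ is rational.

### 5.1 Feasible Signals

The geometry of the predicates restricts which signals can occur. A *chamber* is a connected component of the set where no predicate vanishes. An *$i$-corridor* is a component of the set $\{x:f_j(x)\ne0\text{ for all }j\ne i\}$ on which $f_i$ vanishes somewhere. By (A2), it contains chambers with both signs of $f_i$. By (A3), there are finitely many chambers and corridors, and their signs and inclusions are computable [3].

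Let $\sigma$ be generic. Cut $[0,T]$ at finitely many times that are not zeros, including $0$ and $T$, so that each stretch contains zeros of at most one predicate. We call $\sigma$ *feasible from $q$* on $[0,T]$ if the cuts can be labeled by chambers with the correct signs, starting with $q$, such that:

- the two ends of a stretch without zeros have the same chamber; and
- the two ends of a stretch with zeros of $f_i$ lie in a common $i$-corridor.

The choice of cuts does not matter. A cut can be added because corridors contain chambers of both signs. A redundant cut can be removed because two $i$-corridors that share a chamber are equal. Cutting between the clusters shows that feasibility is a decidable property of the block word.

**Lemma 5.1.** *A generic path starting in $q$ is feasible from $q$. Conversely, if a block word $w$ is feasible from $q$, then every point of $q$ is the start of a curve in $O_w$.*

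*Proof.* For the first claim, label each cut by the chamber that the path occupies.

For the second, take a signal with block word $w$ and cut it between its clusters. Let the curve rest at a point of the prescribed chamber between consecutive hulls. During each hull, let it move inside the corridor to the next chamber, passing through both signs. This is possible because corridors are open and connected. Rationals between consecutive hulls give a certificate with word $w$. ∎

### 5.2 Interval Predicates

Fix a non-singular formula $\chi$. Let $r\ge1$ bound $b/(b-a)$ for each of its bounded intervals with endpoints $a<b$.

We read a signal backward. At time $t$, we record which earlier instants have their until-obligation discharged at or after $t$, provided that the left operand holds up to $t$.

**Definition 5.2.** For a subformula $\theta=\alpha\,\mathbf U_I\,\beta$, the *interval predicate* of $\theta$ at $t$ is the set
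$$K_\theta(t)=\{y<t:\ \exists u\ge t.\ u-y\in I,\ \beta\text{ holds at }u,\ \alpha\text{ holds on }[t,u)\}.$$
The *summary* $\Sigma(t)$ consists of these sets and the truth value of $\chi$ at $t$.

The summary depends only on the signal from $t$ on. It can be unfolded across an arbitrary stretch. Its size is bounded, however irregular the signal is, because overlapping obligations merge.

**Lemma 5.3.**

1. *(Expansion) For $s<t$, the summary $\Sigma(s)$ is a function of $\Sigma(t)$ and the signal on $[s,t)$. This function commutes with warps.*
2. *(Merging) Each $K_\theta(t)$ is a union of at most $r+1$ intervals, whose finite endpoints lie in $[t-C,t]$.*

*Proof.* (1) Distinguish witnesses before $t$ from the others. For $y\in[s,t)$, the formula $\theta$ holds at $y$ iff it has a witness in $(y,t)$, or $\alpha$ holds on $(y,t)$ and $y\in K_\theta(t)$. By induction, this determines all subformulas on $[s,t)$.

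Next, a time $y<s$ belongs to $K_\theta(s)$ iff one of the following holds:

- some $u\in[s,t)$ satisfies $\beta$, with $u-y\in I$ and $\alpha$ true on $[s,u)$; or
- $\alpha$ holds on $[s,t)$ and $y\in K_\theta(t)$.

Warps preserve all these conditions.

(2) The set $K_\theta(t)$ is the part below $t$ of a union of translates $u-I$ with $u\ge t$. If $I$ is unbounded, this set is empty or a ray whose endpoint lies in $[t-C,t]$. If $I$ has endpoints $a<b$, it lies in $[t-b,t)$. Every component whose supremum is below $t$ then contains a whole translate, of length $b-a$. There are at most $r$ such components and at most one other. ∎

### 5.3 Finiteness of the Tableau

A *configuration* $(t,q,\Sigma)$ consists of a time, a chamber, and the summary of some signal at $t$. Two configurations are *equivalent* if a warp maps one to the other. An equivalence class is determined by the following data:

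- the chamber and the truth value of $\chi$;
- the lists of intervals, with each endpoint marked as open, closed, or infinite;
- the integer parts of the finite endpoints, relative to $\lfloor t\rfloor$;
- the order of the fractional parts of $0$, $t$, and these endpoints.

By Lemma 5.3(2), we can compute a bound $N$ on the number of classes.

**Definition 5.4.** A *move* from $(t,q,\Sigma)$ chooses a time $s<t$ with no integer in $(s,t)$, a chamber $q'$, and a signal on $[s,t)$. The signal must begin with the signs of $q'$, end with those of $q$, and have one of two forms.

- It is constant, and $q'=q$.
- Its zeros belong to one predicate $f_i$ and form a single Cantor block inside $(s,t)$, and the signal is constant before and after that block. The chambers $q$ and $q'$ lie in a common $i$-corridor. No point of the block is congruent modulo $1$ to a finite endpoint in $\Sigma$.

The move leads to $(s,q',\Sigma')$, where $\Sigma'$ is given by Lemma 5.3(1). The *tableau* is the graph that moves induce on equivalence classes.

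A class is *initial* if its time is an integer and its summary is that of the constant signal $?$. It is *final for $q_0$* if its time is an integer, its chamber is $q_0$, and $\chi$ is true.

**Theorem 5.5.** *Let $\chi$ be non-singular. Suppose that $\sigma^T\models\chi$ for some $T\ge1$ and some generic $\sigma$ feasible from $q_0$. Then this holds with $T\le N$ and at most $2N$ clusters. Consequently, the existence of such $T$ and $\sigma$ is decidable.*

*Proof.* *Completeness.* Cut $[0,T]$ at the integers and once between any two consecutive clusters of the same row. Label the cuts by chambers as in Section 5.1. Read the stretches from $T$ down to $0$. We claim that each is a move.

Only the condition on endpoints needs proof. Suppose that $[s,t)$ contains a cluster. Its hull has an open neighborhood $U\subseteq(s,t)$ such that $U+\mathbb Z$ contains no zero at or after $t$. Every warp that moves only points of $U+\mathbb Z$ preserves the signal from $t$ on, and hence preserves $\Sigma(t)$. These warps send each point of $U+\mathbb Z$ to infinitely many places, whereas $\Sigma(t)$ has finitely many endpoints. So none of the endpoints lies in $U+\mathbb Z$.

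The tableau therefore has a nonempty path from an initial class to a final one. A shortest such path has at most $N$ edges.

*Soundness.* We realize this shortest path by a generic signal, one move at a time. Suppose that the part built so far is generic and that its configuration $(t,q,\Sigma)$ lies in the required class. Transport the next move to this configuration by a warp.

If the move contains a block, that block lies in an open interval $U\subseteq(s,t)$ such that $U+\mathbb Z$ avoids the endpoints of $\Sigma$. Modulo $1$, the zeros chosen so far form a closed, nowhere dense set. So a warp that moves only points of $U+\mathbb Z$ can send the block into an interval disjoint from that set. This warp fixes $s$, $t$, and $\Sigma$. By Lemma 5.3(1), the modified move reaches the same class. The extended signal is again generic and feasible.

Finally, shift time by an integer so that the last move ends at $0$. We obtain a signal that satisfies $\chi$ and is feasible from $q_0$. Each move covers at most one time unit. It adds at most one cluster and splits at most one existing cluster in two. This gives both bounds.

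To decide existence, enumerate the finitely many block words within these bounds. Test each for feasibility, and for satisfaction by Theorem 3.5. ∎

## 6 Unbounded STL Model Checking

### 6.1 Typical Paths

Our last assumption is recurrence.

- **(A4)** From every starting point, $(X_n)_{n\in\mathbb N}$ almost surely visits each Borel set of positive Lebesgue measure infinitely often.

It holds for Brownian motion in dimensions one and two, and for stable Ornstein–Uhlenbeck processes satisfying (A1).

Call a path $x$ *typical* if it is generic and has the following property. For every continuous $\gamma:[0,T]\to\mathbb R^d$ and every $\delta>0$, there are infinitely many $n\in\mathbb N$ with
$$\sup_{t\le T}|x(n+t)-\gamma(t)|<\delta .$$
A typical path remains typical when restarted at an integer time.

**Lemma 6.1.** *Almost surely, $X$ is typical.*

*Proof.* It suffices to treat countably many triples $(T,\gamma,\delta)$, so fix one. Let $g(y)$ be the probability that the diffusion started at $y$ stays within $\delta$ of $\gamma$. By the support theorem, $g>0$ near $\gamma(0)$. Hence $g\ge\varepsilon$ on a set of positive measure, for some $\varepsilon>0$.

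By (A4), $\sum_n g(X_n)$ diverges almost surely. It therefore diverges along some residue class modulo $T$. Apply Lévy's conditional Borel–Cantelli lemma to each residue class. ∎

### 6.2 Reduction to Finite Horizons

Truncation alone does not approximate an unbounded formula. For example, no finite prefix confirms $\Box\Diamond p$. The missing information is whether the right operand of an until can ever become true.

We define formulas $\theta^-$ and $\theta^+$ by induction. They evaluate $\theta$ on truncated signals pessimistically and optimistically. For atoms and Boolean operators, put
$$A^-=A\setminus\{?\},\qquad A^+=A\cup\{?\},\qquad(\neg\alpha)^\pm=\neg(\alpha^\mp),\qquad(\alpha\wedge\beta)^\pm=\alpha^\pm\wedge\beta^\pm .$$
Call $\beta$ *alive* if $\sigma^T\models\Diamond(\beta^-)$ for some $T$ and some generic $\sigma$ feasible from some chamber. Put
$$(\alpha\,\mathbf U_I\,\beta)^\pm=\begin{cases}\alpha^\pm\,\mathbf U_I\,\beta^\pm&\text{if }\beta\text{ is alive},\\ \neg\top&\text{otherwise}.\end{cases}$$
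For non-singular $\theta$, these formulas can be computed from the inside out by Theorem 5.5.

**Proposition 6.2.** *Let $\sigma$ be the sign signal of a typical path, and let $\theta$ be any formula.*

1. *(Soundness) For all $T$ and $t$, if $\sigma^T,t\models\theta^-$ then $\sigma,t\models\theta$, and if $\sigma,t\models\theta$ then $\sigma^T,t\models\theta^+$.*
2. *(Completeness) For every $s$ and all sufficiently large $T$, the formulas $\theta^-$ and $\theta^+$ agree on $[0,s]$ in $\sigma^T$.*

*Proof.* We use induction on $\theta$, for all typical paths at once. Atoms and Boolean operators are immediate. Let $\theta=\alpha\,\mathbf U_I\,\beta$.

Suppose that $\beta$ is not alive. If $\beta$ held at some $u>0$, the induction hypothesis would give $\sigma^T,u\models\beta^-$ for large $T$. By Lemma 5.1, $\beta$ would then be alive. So $\theta$ is false everywhere, and both claims hold.

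Suppose that $\beta$ is alive. Soundness follows from the monotonicity of until.

For completeness, take a feasible block word $w$ that satisfies $\Diamond(\beta^-)$. By Lemmas 5.1 and 4.2, $O_w$ is nonempty and open. By typicality, the path restarted at $n$ has block word $w$ for infinitely many $n$. Soundness for $\beta$, applied to these restarted paths, shows that $\beta$ holds at arbitrarily late times.

Choose $u_0>s+C$ at which $\beta$ holds. Take $T$ so large that both approximations of $\alpha$ and of $\beta$ are exact on $[0,u_0]$. Let $u$ witness $\theta^+$ at some $t\le s$.

- If $u\le u_0$, then $u$ also witnesses $\theta^-$.
- If $u>u_0$, then $u-t>C$, so $I$ is unbounded. It therefore contains $u_0-t>C$, and $u_0$ witnesses $\theta^-$.

The converse implication, from $\theta^-$ to $\theta^+$, follows from soundness. ∎

**Theorem 6.3.** *Assume (A1)–(A4), and let $\varphi$ be any non-singular formula.*

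1. *It is decidable whether $\Pr(\varphi)>0$ and whether $\Pr(\varphi)=1$. The answers do not depend on $\mu$ or $\Gamma$.*
2. *For effective instances, $\Pr(\varphi)$ is computable.*

*Proof.* Compute $\varphi^-$ and $\varphi^+$. By Lemma 6.1 and Proposition 6.2,
$$\Pr(\sigma^T\models\varphi^-)\ \le\ \Pr(\varphi)\ \le\ \Pr(\sigma^T\models\varphi^+),$$
and both bounds tend to $\Pr(\varphi)$ as $T\to\infty$.

(1) It follows that $\Pr(\varphi)>0$ iff some block word satisfying $\varphi^-$ has positive probability. By Lemmas 4.2 and 5.1 and the support theorem, the words of positive probability are exactly those feasible from the chamber of $x_0$. Theorem 5.5 decides whether one of them satisfies $\varphi^-$, without reference to $\mu$ or $\Gamma$. To decide whether $\Pr(\varphi)=1$, apply this test to $\neg\varphi$.

(2) Both bounds are computable by Theorem 4.3(3). Increase $T$ until they are within the requested error. ∎

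### 6.3 Singular Intervals

Theorem 4.3 allows singular intervals, whereas Theorem 6.3 needs Lemma 5.3(2), which fails for them. This restriction cannot be removed.

**Theorem 6.4.** *Let $X$ be planar Brownian motion, and let the predicates describe rational discs with disjoint closures. Given a formula whose only singular interval is $[1,1]$ and whose probability is promised to be $0$ or $1$, it is undecidable which value it has.*

*Proof.* We reduce from the following problem. The input is a finite set $\Delta$, relations $H,V\subseteq\Delta^2$ with $H$ irreflexive, and distinct tiles $\mathsf s,\mathsf r,\mathsf e\in\Delta$. A *solution* consists of integers $1\le k<n$ and a word $a_0\cdots a_n$ over $\Delta$ such that:

- $a_0=\mathsf s$, $a_k=\mathsf r$, and $\mathsf e$ occurs exactly at position $n$;
- $(a_j,a_{j+1})\in H$ for $j<n$, and $(a_j,a_{j+k})\in V$ for $j+k\le n$.

This is the undecidable problem of tiling a rectangle of unspecified size [9], with the rows written one after another. A frame of fresh tiles makes $\mathsf s$ and $\mathsf r$ begin the first two rows and makes $\mathsf e$ end the last. A parity bit on the other tiles makes $H$ irreflexive.

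*Encoding.* Add two letters $\circ_0,\circ_1$ to $\Delta$. Give each letter $a$ an open disc, whose closure avoids $x_0$, and let the atom $B_a$ express membership in it. Assumptions (A1)–(A4) hold. Put
$$[a]=\Bigl(\bigwedge_{b\ne a}\neg B_b\Bigr)\ \mathbf U\ B_a .$$
On a typical path, exactly one $[a]$ holds at each time $t$. It names the next disc visited, and we denote it by $\lambda(t)$. The discs are at positive distance, so $\lambda$ is a right-continuous step function with finitely many jumps in bounded time. Define
$$\mathbf D\psi=\Diamond_{[1,1]}\psi,\qquad\mathbf J\psi=\bigvee_a\bigl([a]\wedge([a]\ \mathbf U\ (\neg[a]\wedge\psi))\bigr).$$
Thus $\mathbf J\psi$ says that $\psi$ holds at the next jump of $\lambda$. Write $[a,b]$ for $[a]\wedge\mathbf D[b]$, and put
$$\begin{aligned}
\mathit{Step}&=\bigvee_{a,\ b\ne b'}[a,b]\wedge\Bigl([a,b]\ \mathbf U\ \bigl([a,b']\wedge([a,b']\ \mathbf U\ (\neg[a]\wedge\mathbf D[b']))\bigr)\Bigr),\\
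\mathit{Ok}&=\mathit{Step}\wedge\Bigl(\bigvee_{(a,b)\in H}[a]\wedge\mathbf J[b]\Bigr)\wedge\Bigl(\mathbf D[\circ_0]\vee\mathbf D[\circ_1]\vee\bigvee_{(a,b)\in V}[a,b]\Bigr),\\
\Phi&=\Diamond\,\mathbf J\Bigl([\mathsf s,\mathsf r]\wedge\Box_{(0,1]}\neg[\mathsf e]\wedge\mathit{Ok}\wedge\bigl((\neg[\mathsf e]\wedge\mathbf J(\mathit{Ok}\vee[\mathsf e]))\ \mathbf U\ [\mathsf e]\bigr)\Bigr).
\end{aligned}$$
At a jump $t_j$ followed by the jump $t_{j+1}$, the formula $\mathit{Step}$ says that $\lambda(\cdot+1)$ jumps exactly once in $(t_j,t_{j+1}]$, and does so before $t_{j+1}$.

*Soundness.* Suppose that a typical path satisfies $\Phi$. Let $t_0$ be the selected jump, let $t_1,t_2,\dots$ be the later jumps, and put $a_j=\lambda(t_j)$. Let $n$ be the first index with $a_n=\mathsf e$. Then $\mathit{Ok}$ holds at $t_0,\dots,t_{n-1}$.

Choose $k$ with $t_0+1\in[t_k,t_{k+1})$. The first two conjuncts give $a_0=\mathsf s$, $a_k=\mathsf r$, and $1\le k<n$. By $\mathit{Step}$, we have $t_j+1\in[t_{j+k},t_{j+k+1})$ for all $j\le n$. The condition on $H$ excludes $\circ_0$ and $\circ_1$ from $a_0\cdots a_n$. The last conjunct of $\mathit{Ok}$ then enforces $V$, so this word is a solution.

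*Completeness.* Given a solution, prefix it by $\circ_0$ and append $k+1$ letters alternating between $\circ_0$ and $\circ_1$. Index the prefix by $-1$, and put $\eta=1/(k+\frac12)$.

Choose a curve that passes through the center of the disc $a_j$ in a time window of length $\eta/10$ ending at $1+(j+1)\eta$, for each $j$. Let it keep a positive distance from all other discs during that window, and from all discs outside these windows. Such a curve exists because the complement of the closed discs is connected.

On every path sufficiently close to this curve, the jump $t_j$ to $a_j$ lies within $\eta/10$ of $1+j\eta$. Hence $t_j+1$ lies strictly between $t_{j+k}$ and $t_{j+k+1}$ for $0\le j\le n$. All the conditions in $\Phi$ are then met. Every typical path comes this close to the curve after some integer time, and so satisfies $\Phi$.

Thus $\Pr(\Phi)=1$ if a solution exists, and $\Pr(\Phi)=0$ otherwise. ∎

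## 7 Related Work

**Temporal Logics over Diffusions.** The closest work is that of Ikeda, Yamagata, and Kihara [14]. They prove measurability of the continuous-time semantics, give the first counterexample to sampling, and prove convergence for an unnested fragment in one dimension. Their convergence theorem allows rougher coefficients than ours. Theorem 4.3 changes the way samples are evaluated, and thereby covers arbitrary nesting and every dimension.

**Interval-Based Tableaux.** Yu, Lee, and Bae [22] use stable intervals, endpoint markers, and merging to translate STL over finite signals into hybrid automata. Our cells and interval predicates adapt these ideas to signals of infinite variability. Merging through non-singular intervals goes back to Alur, Feder, and Henzinger [2]. Reading the signal backward makes it deterministic, which mirrors the determinism of past formulas observed by Maler, Ničković, and Pnueli [17]. Our classes of configurations are a form of the regions of Alur and Dill [1].

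**Signals of Infinite Variability.** Finite descriptions of dense patterns are classical in the study of temporal logic over the reals [4, 20]. Stacking unit intervals is due to Ouaknine, Rabinovich, and Worrell [19], who use it for time-bounded verification. We show that the stacked path of a diffusion needs only one dense pattern, and that its description can be recovered from samples. The underlying non-attainability result is due to Friedman [11].

**Probabilistic Model Checking.** Courcoubetis and Yannakakis [7] analyze Markov chains one temporal operator at a time, and our test for alive subformulas follows that plan. The formulas $\theta^\pm$ refine the strong and weak semantics of Eisner et al. [8]. Chen et al. verify continuous-time Markov chains against time-bounded formulas [5] and deterministic timed automata [6]. The paths of those chains have finite variability. Encoding computations by the order of shifted events, without exact coincidences, is an idea of Henzinger and Raskin [12].

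## 8 Concluding Remarks

A diffusion path has no finite partition into intervals of stable truth, but within any horizon it almost surely has a finite partition into cells of stable truth. Unfolding temporal operators over these cells repairs sampling for every bounded STL formula and makes its probability computable. Merging obligations extends computability to unbounded time for recurrent diffusions, and singular intervals prevent any such extension to the full logic.

Several questions remain. Our algorithms certify their own error, but we prove no convergence rate and report no implementation. We do not decide whether a probability equals a given threshold strictly between $0$ and $1$. Degenerate noise and tangent predicate boundaries may produce other kinds of clusters, and transient diffusions fall outside Theorem 6.3.

## A Proof of Genericity

We first prove the form of Friedman's non-attainability theorem [11] that we need.

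**Lemma A.1.** *Let $Z$ be a diffusion in $\mathbb R^e$ satisfying (A1). Let $F:\mathbb R^e\to\mathbb R^2$ be smooth, with $DF$ of rank two on $M=F^{-1}(0)$. If $Z_0\notin M$, then almost surely $Z$ never meets $M$.*

*Proof.* The matrix $S=DF\,\Gamma\Gamma^{\mathsf T}DF^{\mathsf T}$ is positive definite near $M$. There, put $Y=S^{-1/2}F$. This map is smooth and vanishes exactly on $M$, where
$$DY\,\Gamma\Gamma^{\mathsf T}DY^{\mathsf T}=\mathrm{Id}.$$
Since $DY$ has rank two, $|Y|$ is locally comparable to the distance from $M$. So the same matrix equals $\mathrm{Id}+O(|Y|)$ near each point of $M$.

On $\mathbb R^2\setminus\{0\}$, let $v(y)=-\log|y|-|y|^{1/2}$. Near $0$,
$$\Delta v=-\tfrac14|y|^{-3/2},\qquad|\nabla v|=O(|y|^{-1}),\qquad|D^2v|=O(|y|^{-2}).$$
The generator $\mathcal L$ of $Z$ therefore satisfies
$$\mathcal L(v\circ Y)=-\tfrac18|Y|^{-3/2}+O(|Y|^{-1}).$$
Hence every point of $M$ has a bounded open neighborhood $U$ such that $v\circ Y\ge0$ and $\mathcal L(v\circ Y)\le0$ on $U\setminus M$.

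Start $Z$ at $z\in U\setminus M$, and stop it when it leaves $U$ or when $|Y|$ falls to $\varepsilon<|Y(z)|$. By Itô's formula, the stopped process $v(Y(Z_t))$ is a nonnegative supermartingale. So the probability of reaching $|Y|=\varepsilon$ before leaving $U$ is at most
$$\frac{v(Y(z))}{-\log\varepsilon-\varepsilon^{1/2}},$$
which tends to $0$ with $\varepsilon$. Almost surely, $Z$ does not meet $M$ before leaving $U$.

Cover $M$ by countably many such sets. If $Z$ first meets $M$ at time $\tau$, then it stays in one of these sets throughout $[s,\tau]$ for some rational $s<\tau$. By the Markov property at rational times, this has probability zero. ∎

*Proof of Proposition 3.2.* *(G1).* By (A2), each set $\{f_i=0\}$ is Lebesgue-null and omits $x_0$. The density property then excludes zeros at integer times. For $i\ne j$, Lemma A.1 with $F=(f_i,f_j)$ excludes simultaneous zeros.

It remains to exclude $f_i(X_t)=f_j(X_{t+k})=0$ for an integer $k\ge1$, where possibly $i=j$. It suffices to fix $s\in\frac12\mathbb N$ and consider $t\in[s,s+\frac12]$.

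Let $X'$ be an independent copy of the diffusion, started at a point $y$ with $f_j(y)\ne0$. Conditional on $X_s$, the pair $(X_{s+u},X'_u)$ is a diffusion in $\mathbb R^{2d}$ satisfying (A1). Apply Lemma A.1 with $F(x,x')=(f_i(x),f_j(x'))$. Almost surely, there is no $u\in[0,\frac12]$ with $f_i(X_{s+u})=f_j(X'_u)=0$.

By Fubini's theorem, almost every path of $X$ on $[0,s+\frac12]$ has the following property. For Lebesgue-almost every $y$, the diffusion started at $y$ almost surely has no such coincidence with that path.

Conditional on this path, $X_{s+k}$ has a density, because $k>\frac12$. The process after time $s+k$ is a diffusion started at $X_{s+k}$, and it is conditionally independent of the past. So the coincidence has probability zero.

*(G2).* For a rational $s\ge0$, let $\tau$ be the first zero of $f_i(X)$ at or after $s$. On $\{\tau<\infty\}$, Itô's formula gives
$$f_i(X_{\tau+u})=L_u+O(u)\qquad(u\downarrow0).$$
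Here $L$ is a continuous local martingale with $L_0=0$ and $\langle L\rangle_u/u\to|\Gamma^{\mathsf T}\nabla f_i|^2(X_\tau)$. This limit is positive by (A1) and (A2).

By the Dambis–Dubins–Schwarz theorem and the law of the iterated logarithm, $f_i(X_{\tau+u})$ takes both signs for arbitrarily small $u>0$. This holds almost surely for all $i$ and all rational $s$ at once.

An open interval containing a zero contains a rational $s$ before that zero, and hence contains the corresponding $\tau$. It therefore contains both signs and, by continuity, infinitely many zeros. ∎
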